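\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\Hdim}{H.dim}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Sec}{Sec}

\title{Length, minimal surfaces and the dimension of limit sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{SAN18}, Sanders bounded the Hausdorff dimension of a quasi-Fuchsian limit set from below by a curvature average over an incompressible minimal surface, and showed that equality characterizes Fuchsian groups. We give a short proof of this theorem which uses no entropy, orbit counting or Patterson--Sullivan theory. Averaging lengths along hyperbolic rays gives a reverse H\"older inequality for the parameterization of the limit set on a set of positive length, and the theorem then follows from the Cauchy--Schwarz inequality. The same argument applies to branched minimal surfaces in CAT$(-1)$ Riemannian manifolds.
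\end{abstract}
\maketitle

\section{Introduction}

Every quasi-Fuchsian 3-manifold contains a closed, $\pi_1$-injective, immersed minimal surface, by the existence theory of Schoen--Yau \cite{SY79} and Sacks--Uhlenbeck \cite{SU82} (see \cite{UHL83}). Sanders discovered that the average bending of any such surface is controlled by the size of the limit set. The purpose of this paper is to give an elementary proof of his result.

\begin{theorem*}[\cite{SAN18}]
Suppose $\Gamma$ is a quasi-Fuchsian group with limit set $\Lambda_\Gamma$, and let $g$ and $B$ be the first and second fundamental forms of a $\pi_1$-injective minimal immersion $\Sigma\to\Gamma\backslash\HH^3$ of a closed surface. Then
\[
\frac{1}{\Vol(g)}\int_\Sigma\sqrt{1+\tfrac12\lVert B\rVert_g^2}\ dV_g\leq\Hdim(\Lambda_\Gamma),
\]
and the two sides are equal exactly when $\Gamma$ is Fuchsian.
\end{theorem*}

Since the left side is at least $1$, this contains Bowen's theorem \cite{BOW79} that only Fuchsian groups have $\Hdim(\Lambda_\Gamma)=1$.

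The proof in \cite{SAN18} connects the two sides through four growth rates: the Liouville, topological and volume entropies of $g$, and the critical exponent of $\Gamma$. It relies on two theorems of Manning \cite{MAN79}, \cite{MAN81}, the variational principle, and Sullivan's theorem \cite{SUL84} that the critical exponent equals $\Hdim(\Lambda_\Gamma)$. The case of equality comes from Katok's entropy rigidity theorem \cite{KAT82}.

A shorter route starts from Katok's inequality $h_{top}(g)^2\Vol(g)\geq2\pi\lvert\chi(\Sigma)\rvert$ \cite[Theorem B]{KAT82}. This was applied to minimal surfaces by Potrie--Sambarino \cite{PS17}, following Labourie, for Hitchin representations, and the same bound appears in Kao's treatment \cite{KAO15} of the quasi-Fuchsian case. Comparing entropy with the critical exponent (see \cite{KAO15} and \cite{GLO18} for refinements) and applying Sullivan's theorem, one finds
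\begin{equation}\label{eq:area}
\Hdim(\Lambda_\Gamma)^2\,\Vol(g)\geq2\pi\lvert\chi(\Sigma)\rvert,
\end{equation}
which implies the theorem. Thus we do not claim \eqref{eq:area} as new. This route, however, must still turn length estimates into an entropy bound, and then turn orbit growth into dimension by way of the Patterson--Sullivan measure and the shadow lemma.

Our observation is that both conversions can be skipped. We keep only the starting point of Katok's argument, which is to write $g=\lambda^2h$ with $h$ hyperbolic and to average $\lambda$ along $h$-geodesics. If $a$ exceeds the mean of $\lambda$, then a positive proportion of $h$-rays have $g$-length at most $at+O(1)$ at every time $t$. One right triangle then shows that, on the endpoints of these rays, the parameterization $\varphi:\partial_\infty\HH^2\to\Lambda_\Gamma$ satisfies
\[
\lvert\varphi(\xi)-\varphi(\eta)\rvert\geq c\,\lvert\xi-\eta\rvert^{a}.
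\]
Hence $\Hdim(\Lambda_\Gamma)\geq1/a$, by the definition of Hausdorff dimension. The only fact from dynamics that we quote is that the geodesic flow of a hyperbolic surface preserves Liouville measure. Of $\varphi$ we use only that it is continuous, injective and equivariant.

The closest precedent for this step is due to Bridgeman--Taylor \cite{BT00}. They bounded the length distortion along random rays in the boundary of the convex hull by $\Hdim(\Lambda_\Gamma)$, using Patterson--Sullivan theory, and deduced Bowen's theorem. Both their estimate and ours are instances of the principle that dimension is entropy divided by Lyapunov exponent (compare \cite{YOU82}), though we use no theorem of that kind.

\subsection{Plan of paper}
In \S\ref{sec:prelim} we fix notation and recall standard facts. The dimension estimate is proved in \S\ref{sec:stretch}, and the theorem is deduced from it in \S\ref{sec:qf}. Finally, \S\ref{sec:cat}, which is not needed for the main theorem, recovers Sanders' extension to CAT$(-1)$ Riemannian manifolds.

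\section{Preliminaries}\label{sec:prelim}

We fix a closed, connected, oriented surface $\Sigma$ of genus at least $2$. The principal curvatures of a minimal immersion of $\Sigma$ into a hyperbolic 3-manifold are $\pm k$, where $k^2=\frac12\lVert B\rVert_g^2$. The Gauss equation and the Gauss--Bonnet theorem give
\begin{equation}\label{eq:gauss}
-K_g=1+\tfrac12\lVert B\rVert_g^2,\qquad\int_\Sigma-K_g\,dV_g=2\pi\lvert\chi(\Sigma)\rvert .
\end{equation}
A hyperbolic metric $h$ on $\Sigma$ has $\Vol(h)=2\pi\lvert\chi(\Sigma)\rvert$, and identifies the universal cover of $\Sigma$ with $\HH^2$.

\subsection{Limit sets}
A discrete closed surface group $\Gamma<\Isom^+(\HH^3)$ is \emph{quasi-Fuchsian} if its limit set $\Lambda_\Gamma$ is a Jordan curve and it preserves both complementary disks. It is \emph{Fuchsian} if this curve is a round circle. A quasi-Fuchsian group acts cocompactly on the convex hull of $\Lambda_\Gamma$.

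A $\pi_1$-injective map $\Sigma\to\Gamma\backslash\HH^3$ induces an injection $\rho:\pi_1(\Sigma)\to\Gamma$. The image has finite index, because subgroups of infinite index in a surface group are free. So it has the same limit set as $\Gamma$, and it also acts cocompactly on the convex hull.

\begin{proposition}\label{prop:boundary}
For any hyperbolic metric on $\Sigma$, there is a $\rho$-equivariant homeomorphism $\varphi:\partial_\infty\HH^2\to\Lambda_\Gamma$.
\end{proposition}

This is classical. Orbit maps are quasi-isometries from $\pi_1(\Sigma)$ to $\HH^2$ and to the convex hull, and quasi-isometries of proper geodesic hyperbolic spaces induce homeomorphisms of their boundaries \cite[I.8.19 and III.H.3.9]{BH99}.

\subsection{Visual metrics}
For $p\in\HH^3$ and $\alpha,\beta\in\partial_\infty\HH^3$, put
\[
d_p(\alpha,\beta)=\sin\bigl(\tfrac12\angle_p(\alpha,\beta)\bigr).
\]
This is half the Euclidean distance in the ball model centered at $p$, so any $d_p$ may be used to compute Hausdorff dimension. It is continuous in $(p,\alpha,\beta)$ and invariant under isometries. For $\alpha\neq\beta$ we have $d_p(\alpha,\beta)=1/\cosh r$, where $r$ is the distance from $p$ to the geodesic joining $\alpha$ to $\beta$. Since $\cosh(r+s)\leq e^s\cosh r$ for $s\geq0$, the triangle inequality gives
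\begin{equation}\label{eq:visual}
d_p(\alpha,\beta)\geq e^{-\dist(p,q)}\,d_q(\alpha,\beta).
\end{equation}

\section{Length and dimension}\label{sec:stretch}

In this section we show that an equivariant map which is short on average forces the limit set to be large. Minimality plays no role here. Let $\Gamma$ and $\rho$ be as above, and let $h$ be any hyperbolic metric on $\Sigma$.

\begin{theorem}\label{thm:stretch}
Let $f:\HH^2\to\HH^3$ be a $\rho$-equivariant $C^1$ map. Let $\lambda$ be the operator norm of $df$, viewed as a function on $\Sigma$, and let
\[
\overline\lambda=\frac{1}{\Vol(h)}\int_\Sigma\lambda\,dV_h .
\]
Then $\Hdim(\Lambda_\Gamma)\geq1/\overline\lambda$.
\end{theorem}

We first record a weak form of the ergodic theorem. Its proof is the standard argument going back to Garsia \cite{GAR65} (see \cite[\S4.1]{KH95}).

\begin{lemma}\label{lem:sums}
Let $T$ preserve a probability measure $m$, and let $u$ be a bounded measurable function with $\int u\,dm<0$. Put $S_n=\sum_{0\leq j<n}u\circ T^j$. Then $\sup_nS_n<\infty$ on a set of positive measure.
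\end{lemma}

\begin{proof}
The functions $M_n=\max(0,S_1,\dots,S_n)$ increase with $n$ and satisfy $M_{n+1}=\max(0,u+M_n\circ T)$. As $T$ preserves $m$,
\[
0\leq\int(M_{n+1}-M_n\circ T)\,dm=\int\max(-M_n\circ T,\,u)\,dm .
\]
If $M_n\to\infty$ almost everywhere, the right side tends to $\int u\,dm<0$ by bounded convergence, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stretch}]
Fix $a>\overline\lambda$. It suffices to show $\Hdim(\Lambda_\Gamma)\geq1/a$.

\emph{Step 1: many rays have short images.}
Let $c_v$ be the $h$-geodesic with initial velocity $v\in T^1\Sigma$. The time-one map $T$ of the geodesic flow preserves the normalized Liouville measure $m$, which is locally a multiple of the product of $dV_h$ and angle. Put
\[
u(v)=\int_0^1\lambda(c_v(s))\,ds-a,\qquad\text{so that}\qquad S_n(v)=\int_0^n\lambda(c_v(s))\,ds-an .
\]
Since $m$ is flow invariant, $\int u\,dm=\overline\lambda-a<0$. By Lemma \ref{lem:sums}, the closed set $\{\sup_nS_n\leq N\}$ has positive measure for some $N$. By Fubini's theorem, it meets the unit tangent circle at some point in a set of positive length.

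Lift that point to $o\in\HH^2$ and identify its unit tangent circle with $\partial_\infty\HH^2$. We obtain a set $A\subset\partial_\infty\HH^2$ of length $\lvert A\rvert>0$, which we shrink so that it lies in a quarter circle. If $x$ is the point at distance $t$ from $o$ on a ray from $o$ to a point of $A$, then $f$ maps the segment $[o,x]$ to a path of length at most $a\lceil t\rceil+N$. Therefore
\begin{equation}\label{eq:short}
\dist(f(o),f(x))\leq at+a+N .
\end{equation}

\emph{Step 2: right angles do not collapse.}
Let $\varphi$ be as in Proposition \ref{prop:boundary}. There is $\kappa>0$ such that, for $x\in\HH^2$ and $\xi,\eta\in\partial_\infty\HH^2$,
\begin{equation}\label{eq:right}
d_{f(x)}(\varphi(\xi),\varphi(\eta))\geq\kappa\qquad\text{whenever }\angle_x(\xi,\eta)=\pi/2 .
\end{equation}
Indeed, such triples $(x,\xi,\eta)$ are the orthonormal frames of $\HH^2$. The left side is continuous, positive and $\pi_1(\Sigma)$-invariant, and the orthonormal frame bundle of $\Sigma$ is compact.

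\emph{Step 3: the H\"older inequality.}
Let $\xi,\eta\in A$ be distinct, and put $\theta=\angle_o(\xi,\eta)\in(0,\pi/2]$. Let $x$ be the foot of the perpendicular from $\eta$ to the ray $[o,\xi)$, and let $t=\dist(o,x)$. Then $\angle_x(\xi,\eta)=\pi/2$, and the formula for the angle of parallelism gives $e^{-t}=\tan(\theta/2)\geq\theta/2$. By \eqref{eq:visual}, \eqref{eq:right} and \eqref{eq:short},
\[
d_{f(o)}(\varphi(\xi),\varphi(\eta))\geq\kappa\,e^{-\dist(f(o),f(x))}\geq\kappa\,e^{-a-N}(\theta/2)^a .
\]
That is, $\theta\leq C\,d_{f(o)}(\varphi(\xi),\varphi(\eta))^{1/a}$ with $C$ independent of $\xi,\eta\in A$.

Now let $\{U_i\}$ be any countable cover of $\Lambda_\Gamma$, with diameters measured in $d_{f(o)}$. Each set $A\cap\varphi^{-1}(U_i)$ lies in an arc of length at most $C(\diam U_i)^{1/a}$, and these sets cover $A$. Hence
\[
\sum_i(\diam U_i)^{1/a}\geq\lvert A\rvert/C>0,
\]
and so $\Hdim(\Lambda_\Gamma)\geq1/a$.
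\end{proof}

\section{Minimal surfaces in quasi-Fuchsian manifolds}\label{sec:qf}

We now prove the theorem of the introduction, with \eqref{eq:area} as an intermediate step.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be quasi-Fuchsian, and let $g$ and $B$ be the fundamental forms of a $\pi_1$-injective minimal immersion $\Sigma\to\Gamma\backslash\HH^3$. Then
\begin{equation}\label{eq:main}
\frac{1}{\Vol(g)}\int_\Sigma\sqrt{1+\tfrac12\lVert B\rVert_g^2}\ dV_g\leq\sqrt{\frac{2\pi\lvert\chi(\Sigma)\rvert}{\Vol(g)}}\leq\Hdim(\Lambda_\Gamma).
\end{equation}
The outer terms are equal if and only if $\Gamma$ is Fuchsian.
\end{theorem}

\begin{proof}
By \eqref{eq:gauss}, the first inequality is the Cauchy--Schwarz inequality for the functions $\sqrt{-K_g}$ and $1$.

For the second, use the uniformization theorem to write $g=\lambda^2h$ with $h$ hyperbolic and $\lambda>0$. The immersion lifts to an equivariant map $f:\HH^2\to\HH^3$ whose differential has operator norm $\lambda$. By Cauchy--Schwarz again,
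\begin{equation}\label{eq:cs}
\overline\lambda^{\,2}\leq\frac{1}{\Vol(h)}\int_\Sigma\lambda^2\,dV_h=\frac{\Vol(g)}{2\pi\lvert\chi(\Sigma)\rvert},
\end{equation}
so the second inequality follows from Theorem \ref{thm:stretch}.

Suppose the outer terms of \eqref{eq:main} are equal. Then the first inequality is an equality, so $K_g$ is constant, and hence so are the principal curvatures $\pm k$. If $k\neq0$, the $k$-eigenspaces of $B$ form a continuous line field on $\Sigma$, which is impossible as $\chi(\Sigma)\neq0$. Thus $B=0$, and $f(\HH^2)$ lies in a totally geodesic plane $P$. Since $P$ contains an orbit of $\rho(\pi_1(\Sigma))$, the Jordan curve $\Lambda_\Gamma$ is contained in the round circle $\partial_\infty P$, and therefore equals it. So $\Gamma$ is Fuchsian.

Conversely, if $\Gamma$ is Fuchsian then the last term of \eqref{eq:main} is $1$. The first term is at least $1$, so the two are equal.
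\end{proof}

Bowen's theorem follows just as in \cite{SAN18}.

\begin{corollary}[\cite{BOW79}]
If $\Gamma$ is quasi-Fuchsian but not Fuchsian, then $\Hdim(\Lambda_\Gamma)>1$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} to a $\pi_1$-injective minimal immersion, whose existence was recalled in the introduction. The first term of \eqref{eq:main} is at least $1$ and is strictly smaller than the last.
\end{proof}

\textbf{Remark:} By \eqref{eq:gauss}, the second inequality in \eqref{eq:main} is equivalent to the $L^2$-bound
\[
\frac{1}{\Vol(g)}\int_\Sigma\lVert B\rVert_g^2\,dV_g\leq2\bigl(\Hdim(\Lambda_\Gamma)^2-1\bigr).
\]

\section{Branched surfaces in CAT$(-1)$ Riemannian manifolds}\label{sec:cat}

Sanders also extended his inequality to variable curvature and higher dimension. There minimal surfaces may have branch points, which he handled by perturbing to negatively curved immersions. No perturbation is needed here, since Theorem \ref{thm:stretch} allows $df$ to vanish.

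Let $X$ be a complete, simply connected Riemannian manifold with sectional curvature at most $-1$. Let $\rho:\pi_1(\Sigma)\to\Isom(X)$ be discrete and faithful, and suppose its image $\Gamma$ acts cocompactly on a non-empty closed convex subset of $X$. Hausdorff dimension in $\partial_\infty X$ is computed in the Gromov metrics
\[
d_p(\alpha,\beta)=\lim_{x\to\alpha,\ y\to\beta}\exp\Bigl(-\tfrac12\bigl(\dist(p,x)+\dist(p,y)-\dist(x,y)\bigr)\Bigr).
\]
By Bourdon \cite{BOU95}, these are well-defined metrics inducing the usual topology. The formula shows that they are invariant under isometries and satisfy \eqref{eq:visual}, and hence they are continuous in $(p,\alpha,\beta)$. Proposition \ref{prop:boundary} holds for the same reason as before. Nothing else about $\HH^3$ was used in \S\ref{sec:stretch}, so Theorem \ref{thm:stretch} holds with $X$ in its place.

Let $f$ be a $\rho$-equivariant branched minimal immersion of the universal cover of $\Sigma$ into $X$. This means that $f$ is smooth, harmonic and weakly conformal for some hyperbolic metric $h$ on $\Sigma$, and is an immersion over the complement $\hat\Sigma$ of a finite set. The induced metric is $g=\lambda^2h$, where $\lambda\geq0$ is continuous and vanishes exactly at the branch points. On $\hat\Sigma$ the Gauss equation gives
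\[
-K_g=-\Sec+\tfrac12\lVert B\rVert_g^2\geq1,
\]
where $\Sec$ is the sectional curvature of $X$ along the tangent planes of the surface.

\begin{theorem}\label{thm:cat}
In this setting,
\[
\frac{1}{\Vol(g)}\int_{\hat\Sigma}\sqrt{-\Sec+\tfrac12\lVert B\rVert_g^2}\ dV_g\leq\sqrt{\frac{2\pi\lvert\chi(\Sigma)\rvert}{\Vol(g)}}\leq\Hdim(\Lambda_\Gamma).
\]
If $\Hdim(\Lambda_\Gamma)=1$, then $f:\HH^2\to X$ is a totally geodesic isometric embedding.
\end{theorem}

\begin{proof}
The second inequality follows from Theorem \ref{thm:stretch} and \eqref{eq:cs}, as before. The first follows from Cauchy--Schwarz once we know that $\int_{\hat\Sigma}-K_g\,dV_g\leq\Vol(h)$. On $\hat\Sigma$ we have $-K_g\lambda^2=1+\Delta_h\log\lambda$. If $\varepsilon>0$ is a regular value of $\lambda$, then $\log\lambda$ has non-positive outward derivative along the boundary of the compact domain $\{\lambda\geq\varepsilon\}$. The divergence theorem gives
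\[
\int_{\{\lambda\geq\varepsilon\}}-K_g\,dV_g=\int_{\{\lambda\geq\varepsilon\}}(1+\Delta_h\log\lambda)\,dV_h\leq\Vol(h).
\]
Let $\varepsilon\to0$ through regular values and apply monotone convergence.

Suppose $\Hdim(\Lambda_\Gamma)=1$. The integrand in the statement is at least $1$, so all three terms equal $1$. Hence $B=0$ on $\hat\Sigma$ and $\Vol(g)=\Vol(h)$. Theorem \ref{thm:stretch} gives $\overline\lambda\geq1$, so \eqref{eq:cs} is an equality and $\lambda\equiv1$. Thus there are no branch points, and $f$ is a totally geodesic isometric immersion. It preserves distances because all geodesics in $X$ are minimizing.
\end{proof}

\textbf{Remark:} A map $f$ as above always exists, by Goldman--Wentworth \cite{GW07} and Sacks--Uhlenbeck \cite{SU82}. So Theorem \ref{thm:cat} also recovers the rigidity corollary of \cite{SAN18} in this setting, which is a special case of a theorem of Bonk--Kleiner \cite{BK04}.

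\end{document}
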